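\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{Least energy approximation of Wiener and L\'evy processes under an arbitrary convex penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the functions minimizing
\[
  \int_0^T \big[\varphi(h'(t))+Q(h(t)-X_t)\big]\,dt
\]
on long time intervals. Taut strings correspond to a penalty $Q$ taking only the values $0$ and $+\infty$. For a real L\'evy process $X$ and an arbitrary convex penalty, we find the asymptotic joint distribution of the error $h-X$ and the derivative $h'$. It is expressed through two escape probabilities, and in the smooth case its density is their Jacobian.

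For a Wiener process in $\R^d$ and $\varphi(u)=|u|^2/2$, we prove that the minimal cost per unit time lies between the ground state energies of $-\frac1{18}\Delta+Q$ and $-\frac14\Delta+Q$. Hence knowledge of the whole future of the process reduces the cost at most $9$ times, whatever the dimension and the penalty. The same method shows that, for every Gaussian vector, the least approximation energy controls the small deviation probabilities from both sides.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Least energy approximations}

We begin with the optimization problem. Call $Q:\R^d\to[0,\infty]$ a {\it penalty} if it is convex, lower semicontinuous, tends to infinity at infinity, and the interior $D$ of $\{Q<\infty\}$ is non-empty. Every penalty satisfies $Q(x)\ge c_1|x|-c_2$ with $c_1>0$. Given a L\'evy process $X$ and a convex function $\varphi\ge0$, put
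\[
  G_{[S,T]}(h):=\int_S^T\big[\varphi(h'(t))+Q(h(t)-X_t)\big]\,dt,
  \qquad J_T:=\inf_{h\in \mathrm{AC}[0,T]}G_{[0,T]}(h).
\]
The ends of $h$ are free, so the infimum is superadditive in the time interval. By Kingman's theorem,
\begin{equation}\label{eq:C}
  C:=\lim_{T\to\infty}\frac{\E J_T}{T}=\lim_{T\to\infty}\frac{J_T}{T}\quad\text{a.s.}
\end{equation}
This gives no information on the value of $C$. The difficulty is that a minimizer depends non-linearly on both the past and the future of $X$.

The problem with a general penalty was formulated by Kabluchko and Lifshits \cite{KL}. They solved the case of quadratic $\varphi$ and $Q$, where the minimizer is linear in $X$.

The other case studied in detail is the {\it strip}: $Q=0$ on $[-r/2,r/2]$ and $Q=\infty$ elsewhere. Here the minimizer is the {\it taut string}. For a Wiener process $W$, Lifshits and Setterqvist \cite{LS} proved a law of large numbers for its kinetic energy, and Schertzer \cite{Sch} found a renewal structure. Lifshits and Podchishchailov \cite{LP} then showed that the derivative of the string has the asymptotic density
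\begin{equation}\label{eq:LP}
  r\,\frac{ru\coth(ru)-1}{\sinh^2(ru)},\qquad u\in\R,
\end{equation}
so that $C=\pi^2/(12r^2)$ for $\varphi(u)=u^2/2$. Random walks in wide strips and unilateral constraints are treated in \cite{LSi,LN}.

The proof of \eqref{eq:LP} uses the fact that one string minimizes all convex energies at once, which reduces the question to truncated variation. This fact fails for general penalties and in higher dimensions. We treat both situations, by two different methods.

\subsection{The asymptotic distribution in dimension one}

Let $d=1$ and assume that
\begin{equation}\label{eq:phi}
 \varphi\in C^1(\R)\ \text{is strictly convex},\quad \varphi\ge0,\quad
 \lim_{|u|\to\infty}\frac{\varphi(u)}{|u|}=\infty,\quad |\varphi'|\le c(1+\varphi).
\end{equation}
A {\it trajectory} from $(x,u)\in D\times\R$ is a solution $g\in C^1$, with $\varphi'(g')$ locally absolutely continuous, of the initial value problem for the Euler equation
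\begin{equation}\label{eq:euler}
  \frac{d}{dt}\,\varphi'(g'(t))\in\partial Q\big(g(t)-X_t\big)\ \text{ a.e.},
  \qquad g(0)=x,\quad g'(0)=u .
\end{equation}
Solutions exist \cite[\S7]{Fil} and can be continued as long as the error $g-X$ stays in a compact subset of $D$. We always continue them maximally. If the error leaves $D$ by a jump, its value after the jump is counted among its values.

A trajectory {\it escapes upward} if
\[
  \inf\,(g-X)>\inf D\qquad\text{and}\qquad \sup\,(g-X)\ge\sup D,
\]
where the bounds are taken over its lifetime. Downward escape is defined symmetrically. Put
\[
  \pi(x,u):=\prob\big(\text{some trajectory from $(x,u)$ escapes upward}\big).
\]
The word ``some'' can be dropped if $Q'$ is locally Lipschitz and $\varphi''$ is continuous and positive, since the trajectory is then unique.

We shall see that $\pi$ is non-decreasing in each variable. Let $\xi_u\in[\inf D,\sup D]$ be a random variable whose distribution function agrees with $\pi(\cdot,u)$ at the continuity points of the latter. Let $\gamma_x\in[-\infty,\infty]$ be related in the same way to $\pi(x,\cdot)$. Define $\widetilde\pi$, $\widetilde\xi_u$, $\widetilde\gamma_x$ likewise, with the same $\varphi$ and $X$ but with the penalty $Q(-\,\cdot)$. For even $Q$ we have $\widetilde\pi=\pi$. The variables with a tilde are taken independent of those without.

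\begin{theorem}\label{th:law}
Let $X$ be a non-deterministic real L\'evy process, let $Q$ be a penalty, let $\varphi$ satisfy \eqref{eq:phi}, and let $C<\infty$. There is a random vector $(Y,V)$ such that, almost surely, for all functions $h_T$ with $G_{[0,T]}(h_T)/T\to C$, and in particular for the minimizers, the sojourn measures
\begin{equation}\label{eq:sojourn}
   \frac1T\int_0^T\delta_{(h_T(t)-X_t,\ h_T'(t))}\,dt
\end{equation}
converge weakly to the law of $(Y,V)$, and
\begin{equation}\label{eq:averages}
 \frac1T\int_0^T\varphi(h_T')\,dt\to\E\varphi(V),\qquad
 \frac1T\int_0^TQ(h_T-X)\,dt\to\E Q(Y).
\end{equation}
For all $x\in D$ and $u\in\R$,
\begin{equation}\label{eq:marginals}
  \prob(V<u)=\prob(\xi_u<-\widetilde\xi_u),\qquad
  \prob(Y<x)=\prob(\gamma_x<\widetilde\gamma_{-x}).
\end{equation}
If $\widetilde\pi$ is continuous at $(-x,u)$, which is true almost everywhere, then
\begin{equation}\label{eq:joint}
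  \prob(Y<x,\,V<u)=\prob(\gamma_x<\widetilde\gamma_{-x}<u)+\prob(\xi_u<-\widetilde\xi_u<x).
\end{equation}
If $\pi$ and $\widetilde\pi$ are continuously differentiable, then $(Y,V)$ has on $D\times\R$ the density
\begin{equation}\label{eq:density}
  \partial_1\pi(x,u)\,\partial_2\widetilde\pi(-x,u)+\partial_2\pi(x,u)\,\partial_1\widetilde\pi(-x,u).
\end{equation}
\end{theorem}

For $X=W$ and smooth data with $\varphi''>0$, the pair $(g-W,g')$ is a diffusion, and $\pi$ is harmonic for its generator
\[
  \frac12\,\frac{\partial^2}{\partial x^2}+u\,\frac{\partial}{\partial x}
  +\frac{Q'(x)}{\varphi''(u)}\,\frac{\partial}{\partial u}.
\]
The anticipating non-linear problem is thus reduced to a linear equation in the plane. Its solution need not be elementary. In a strip, however, trajectories are straight lines, and $\pi$ is a gambler's ruin probability.

\begin{cor}\label{cor:strip}
Consider the strip of width $r$ and a non-deterministic L\'evy process whose jumps are bounded in absolute value by a constant less than $r$. Then $C<\infty$ for some $\varphi$ satisfying \eqref{eq:phi}. For every such $\varphi$, $\pi(x,u)=\widetilde\pi(x,u)$ is the probability that $x+ut-X_t$ leaves $(-r/2,r/2)$ upward.

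If $X$ has no negative jumps and $ut-X_t$ is not monotone in $t$, then
\begin{equation}\label{eq:scale}
   \prob(V<u)=\frac{\partial}{\partial u}\,\frac1{w_u(r)},
\end{equation}
where the scale function $w_u$ is defined by
$\int_0^\infty e^{-\theta z}w_u(z)\,dz=(u\theta+\ln\E e^{-\theta X_1})^{-1}$ for large $\theta$.
\end{cor}

For $X=W$ one has $1/w_u(r)=u/(1-e^{-2ru})$, and the second derivative of this function is \eqref{eq:LP}. For the Poisson process of unit rate and $r>1$, formula \eqref{eq:scale} holds for $u>0$ with
\[
   w_u(r)=\frac1u\sum_{0\le k\le r}\frac1{k!}\Big(\frac{k-r}{u}\Big)^ke^{(r-k)/u}.
\]

\subsection{Arbitrary dimension and the value of knowing the future}

Now let $X=W$ be a Wiener process in $\R^d$ and $\varphi(u)=|u|^2/2$. Denote by
\[
  \Lambda(a):=\inf\Big\{\int_{\R^d}\big(a|\nabla\psi|^2+Q\psi^2\big)\,dx;\ \psi\in H^1(\R^d),\ \|\psi\|_2=1\Big\}
\]
the ground state energy of $-a\Delta+Q$.

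If $h$ has to be adapted to $W$, the least mean cost per unit time is $\Lambda(1/2)$. This is classical stochastic control; see \cite{Kar,BD}, and \cite{LS} for the strip. By \cite{KL} and \cite{LP}, knowledge of the future divides this cost by $2$ for a quadratic penalty and by $6$ for a strip. One might expect the gain to be unbounded over all dimensions and penalties. Our second result shows that it is bounded.

\begin{theorem}\label{th:dim}
For every $d\ge1$ and every penalty $Q$ on $\R^d$,
\begin{equation}\label{eq:bracket}
    \Lambda(1/18)\le C\le\Lambda(1/4).
\end{equation}
In particular, the adaptive cost satisfies $\Lambda(1/2)\le 9\,C$.
\end{theorem}

Taking $Q=0$ on a convex body and $Q=\infty$ outside it, we obtain the energy of multidimensional taut strings up to an absolute factor.

\begin{cor}
Let $K\subset\R^d$ be a convex body, and let $\lambda_1(K)$ be the first Dirichlet eigenvalue of $-\Delta$ in $K$. Almost surely,
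\[
  \frac{\lambda_1(K)}9\le\lim_{T\to\infty}\frac1T
  \inf\Big\{\int_0^T|h'|^2dt;\ h-W\in K\text{ on }[0,T]\Big\}\le\frac{\lambda_1(K)}2 .
\]
\end{cor}

\begin{rem}
For a strip $C=\Lambda(1/12)$, and for a quadratic penalty $C=\Lambda(1/8)$ (see Section~\ref{sec:quad}). So the constants $1/18$ and $1/4$ cannot be improved beyond $1/12$ and $1/8$. We do not know whether \eqref{eq:bracket} holds with the latter values.
\end{rem}

The inequality behind the lower bound in \eqref{eq:bracket} holds for all Gaussian measures. Let $X$ be a centered Gaussian vector in a separable Banach space, with Cameron--Martin space $H$. Put
\[
  e(\varepsilon):=\tfrac12\,\E\inf\{|h|_H^2;\ \|X-h\|\le\varepsilon\},\qquad
  \Phi(\varepsilon):=-\ln\prob(\|X\|\le\varepsilon).
\]

\begin{theorem}\label{th:gauss}
For every $\varepsilon>0$,
\begin{equation}\label{eq:gauss}
   e(\varepsilon)\le\Phi(\varepsilon)\le10\int_{\varepsilon/4}^\infty e(s)\,\frac{ds}s .
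\end{equation}
If one of the functions $e,\Phi$ has the order $\varepsilon^{-\alpha}|\ln\varepsilon|^\beta$ as $\varepsilon\to0$, where $\alpha>0$, then so does the other.
\end{theorem}

The left inequality is a known consequence of Talagrand's transportation inequality \cite{T96}; our contribution is the right one. The theorem is a variational counterpart of the link between small deviations and metric entropy \cite{KuLi,LiLi}. For example, combined with \cite{T94}, it shows that uniform $\varepsilon$-approximation of the Brownian sheet on $[0,1]^2$ requires mean energy $\iint(\partial_1\partial_2h)^2$ of exact order $\varepsilon^{-2}|\ln\varepsilon|^3$.
\medskip

Several ingredients of the proofs have predecessors. The description of a global minimizer through stable and unstable curves is familiar from the random Burgers equation \cite{EKMS}. Independence of the past and the future also produces the product form of Chernoff's density \cite{Gro}. Jacobians in the laws of solutions of stochastic Euler equations appear in \cite{PS,NP}. The change of variables in Section~\ref{sec:gauss} is the one used in transport proofs of Gaussian inequalities \cite{T96,CE}; we apply it to an average of least energy approximations over all scales. The upper bound in \eqref{eq:bracket} borrows the idea of two-filter smoothing \cite{FP}.

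Stationary minimizers are constructed in Section~\ref{sec:stat} and identified in Section~\ref{sec:law}, which proves Theorem~\ref{th:law}. Sections~\ref{sec:gauss} and~\ref{sec:dim} can be read independently of these two and contain the proofs of Theorems~\ref{th:gauss} and~\ref{th:dim}. The examples are computed in Section~\ref{sec:var}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stationary minimizers}\label{sec:stat}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next, the assumptions of Theorem~\ref{th:law} are in force, and $X$ is extended to a two-sided L\'evy process with $X_0=0$.

A {\it stationary approximation} is a pair $(X,h)$, defined on any probability space, such that $h$ is locally absolutely continuous on $\R$ and the law of the pair is invariant under the shifts
\[
  \Theta_t(X,h):=\big(X_{t+\cdot}-X_t,\ h(t+\cdot)-X_t\big).
\]
We do not assume that $h$ is a function of $X$. The processes $Y_t:=h(t)-X_t$ and $V_t:=h'(t)$ are stationary, and by Fubini's theorem $h$ is a.s.\ differentiable at zero. Since $G_{[0,T]}(h)\ge J_T$,
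\begin{equation}\label{eq:statcost}
   \E\varphi(V_0)+\E Q(Y_0)\ge C.
\end{equation}
We call the approximation {\it optimal} if equality holds.

\begin{lemma}\label{l:compact}
The following holds almost surely. Whenever $T_n\to\infty$ and $G_{[0,T_n]}(h_n)/T_n\to C$, there are a subsequence and an optimal stationary approximation such that, along the subsequence, the measures \eqref{eq:sojourn} converge to the law of $(Y_0,V_0)$ and the averages in \eqref{eq:averages} converge to $\E\varphi(V_0)$ and $\E Q(Y_0)$.
\end{lemma}

\begin{proof}
By the ergodic theorem, the empirical law of the paths $X_{t+\cdot}-X_t$, $0\le t\le T$, converges a.s.\ to the law of $X$ in the Skorokhod space. Fix a path with this property. Extend $h_n$ to $\R$ by constants, and let $M_n$ be the law of $\Theta_t(X,h_n)$, where $t$ is uniform on $[0,T_n-1]$. For the second coordinate we use locally uniform convergence.

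The sequence $M_n$ is tight. Indeed, the variables $h_n(t)-X_t$ have bounded first moments because $Q$ grows at least linearly, and the level sets of $\int_{-L}^L\varphi(h')$ are equicontinuous because $\varphi$ is superlinear. Pass to a subsequence with limit $M$. The first marginal of $M$ is the law of $X$. Each shift is therefore $M$-a.e.\ continuous, and $M$ is shift invariant.

The functionals $\int_0^1\varphi(h')$ (set to $\infty$ if $h$ is not absolutely continuous) and $\int_0^1Q(h-X)$ are lower semicontinuous. Hence $M$ defines a stationary approximation, with
\[
 \E\varphi(V_0)\le\liminf\frac1{T_n}\int_0^{T_n}\varphi(h_n'),\qquad
 \E Q(Y_0)\le\liminf\frac1{T_n}\int_0^{T_n}Q(h_n-X).
\]
By \eqref{eq:statcost}, it is optimal and both averages converge as claimed.

It remains to exclude oscillations of $h_n'$. Given $t$ and $\varepsilon\in(0,1)$, let $s$ be uniform on $[t,t+\varepsilon]$, and put $v_n:=(h_n(t+\varepsilon)-h_n(t))/\varepsilon$. Let first $n\to\infty$ and then $\varepsilon\to0$. In this iterated limit $(h_n(t)-X_t,v_n)$ converges in law to $(Y_0,V_0)$.

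Put $B(a,b):=\varphi(a)-\varphi(b)-\varphi'(b)(a-b)\ge0$. Since $v_n$ is the conditional mean of $h_n'(s)$ given $t$,
\[
   \E B(h_n'(s),v_n)=\E\varphi(h_n'(s))-\E\varphi(v_n).
\]
This tends to zero by the convergence of energies and Fatou's lemma. By strict convexity, $B(a,b)$ is bounded away from zero when $b$ is bounded and $|a-b|$ is bounded away from zero. Thus $h_n'(s)-v_n\to0$ in probability. The difference between the errors at times $s$ and $t$ also tends to zero in probability, because the limiting paths are continuous at zero. So $(h_n(s)-X_s,h_n'(s))$ converges in law to $(Y_0,V_0)$. Finally, $s$ is asymptotically uniform on $[0,T_n]$ in total variation.
\end{proof}

\begin{lemma}\label{l:props}
An optimal stationary approximation has almost surely the following properties.
\begin{itemize}
\item[(a)] The function $h$ is {\it minimal}: on every compact interval its cost is finite and is the least among functions with the same end values.
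\item[(b)] $Y_t=o(t)$ as $t\to\infty$.
\item[(c)] For every $b\ne0$,
\[
 \liminf_{t\to\infty}\frac1t\int_0^t\big|(\varphi')^{-1}(\varphi'(V_s)+b)-V_s\big|\,ds>0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $m$ be the infimum of $G_{[0,L]}$ over the functions that agree with $h$ at $0$ and $L$. Gluing such functions on consecutive intervals gives $\E J_{nL}\le n\E m$. Hence $\E m\ge LC=\E G_{[0,L]}(h)$, so $m=G_{[0,L]}(h)$ a.s. Stationarity extends this to all intervals $[-n,n]$, and hence to their subintervals.

(b) Both $Y_0$ and $V_0$ are integrable, and $Y_t-Y_0=\int_0^tV_s\,ds-X_t$. So $X_1$ is integrable and $Y_t/t$ converges a.s. By stationarity the limit is zero.

(c) Apply the ergodic theorem to the positive stationary integrand for rational $b$, and use monotonicity in $b$.
\end{proof}

By (a) and right continuity, $Y_t$ belongs to the closure of $D$ for all $t$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
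\section{Asymptotic distribution of the error and the derivative}\label{sec:law}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We show that $(Y_0,V_0)$ is the crossing point of two monotone curves. One is determined by the future of $X$ and the other by its past.

\subsection{Comparison of trajectories}

Let $Q'_\pm$ denote the one-sided derivatives of $Q$.

\begin{lemma}\label{l:comp}
Let $g$ be a trajectory, and let $h$ be another trajectory or a minimal function. Put $Y_t=h(t)-X_t$ and
\[
   \delta:=g-h,\qquad \varrho:=\varphi'(g')-\varphi'(h').
\]
On every open interval where both functions are defined and $\delta>0$,
\begin{equation}\label{eq:comp}
   \varrho'\ge Q_-'(Y+\delta)-Q_+'(Y+\delta/2)\ge0
\end{equation}
in the sense of distributions. In particular, $\varrho$ has a non-decreasing version there.
\end{lemma}

\begin{proof}
By \eqref{eq:euler}, it suffices to prove that $(\varphi'(h'))'\le Q_+'(Y+\delta/2)$. For a trajectory this is immediate.

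Let $h$ be minimal, and let $\chi\ge0$ be a smooth function with compact support in the interval. On this support $Y+\delta/2$ stays in a compact subset of $D$. For small $\varepsilon>0$ we have $\varepsilon\chi\le\delta/2$ there, so
\[
   Q(Y+\varepsilon\chi)-Q(Y)\le\varepsilon\chi\,Q_+'(Y+\delta/2).
\]
Compare the costs of $h+\varepsilon\chi$ and $h$, divide by $\varepsilon$, and let $\varepsilon\to0$. The last condition in \eqref{eq:phi} provides domination. We obtain
$\int[\varphi'(h')\chi'+Q_+'(Y+\delta/2)\chi]\,dt\ge0$, as required.
\end{proof}

Let $\A\subset D\times\R$ be the random set of points from which some trajectory escapes upward. It is determined by $(X_t)_{t\ge0}$. The events $\{(x,u)\in\A\}$ are projections of Borel sets, so they are measurable after completion.

The set $\A$ is increasing in both coordinates. Indeed, let $g$ and $h$ be trajectories from distinct points $(x,u)\ge(x',u')$. Then $\varrho(0)\ge0$ and $\delta(t)>0$ for small $t>0$. Since $\delta'$ and $\varrho$ have the same sign, Lemma~\ref{l:comp} shows that $\delta$ is non-decreasing while both trajectories live. Hence $g$ escapes upward if $h$ does.

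It follows that $\pi$ is monotone, and that the variables in Theorem~\ref{th:law} can be realized as
\[
  \xi_u=\inf\{x\in D;\ (x,u)\in\A\},\qquad \gamma_x=\inf\{u\in\R;\ (x,u)\in\A\}.
\]
Here the infimum of the empty set is $\sup D$ and $+\infty$, respectively.

\subsection{The critical curves}

\begin{lemma}\label{l:escape}
Let $h$ have the properties (a)--(c) of Lemma~\ref{l:props} and be differentiable at zero. Let $x\in D$.
\begin{itemize}
\item[(i)] If, for a trajectory $g$, both $\delta>0$ and $\varrho>0$ on a set of positive measure, then $g$ escapes upward. This is the case if $\delta(t)>\max\{\delta(0),0\}$ for some $t$.
\item[(ii)] If $u>V_0$ and $x\ge Y_0$, then $(x,u)\in\A$. If $u<V_0$ and $x\le Y_0$, then $(x,u)\notin\A$.
\item[(iii)] If $u>V_0$ and $Y_0>\inf D$, then $\xi_u<Y_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{l:comp}, there are $t_1$ and $b>0$ such that, from $t_1$ to the end of the life of $g$, we have $\varrho\ge b$ and $\delta$ is positive and increasing. So the error of $g$ is at least $Y_t+\delta(t_1)$. If the lifetime is finite, the error stays away from $\inf D$, and $g$ must escape upward. If the lifetime is infinite, then
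\[
  \delta'(t)\ge(\varphi')^{-1}(\varphi'(V_t)+b)-V_t .
\]
By (b) and (c) the error tends to $+\infty$, and again $g$ escapes upward.

(ii) In the first case $\delta(0)\ge0$ and $\delta'(0+)>0$, so (i) applies. In the second case the same argument with reversed signs shows that every trajectory escapes downward. This excludes upward escape.

(iii) Fix $\ell\in D$ with $\ell<Y_0$. While the error of a trajectory exceeds $\ell$, we have $(\varphi'(g'))'\ge Q_-'(\ell)$. Since $X$ is right continuous, there are $t_1,\varepsilon>0$ with the following property. Every trajectory from $(x,u)$, where $Y_0-\varepsilon<x<Y_0$, has error above $\ell$ and satisfies $g'\ge(u+V_0)/2$ until time $t_1$ or until it terminates.

Decreasing first $t_1$ and then $\varepsilon$, we may assume that
\[
   h(t_1)-h(0)+\varepsilon<t_1(u+V_0)/2 .
\]
If the trajectory terminates by time $t_1$, it escapes upward. Otherwise $\delta(t_1)>0>\delta(0)$, and (i) applies.
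\end{proof}

By (ii),
\begin{equation}\label{eq:weak}
   \gamma_x\le V_0\quad\text{for }x\ge Y_0,\qquad \gamma_x\ge V_0\quad\text{for }x\le Y_0 .
\end{equation}

Now let $(X,h)$ be an optimal stationary approximation, and reflect it:
\[
   \widetilde X_t:=-X_{(-t)-},\qquad \widetilde h(t):=-h(-t).
\]
The process $\widetilde X$ has the same law as $X$. The pair $(\widetilde X,\widetilde h)$ is an optimal stationary approximation for the penalty $Q(-\,\cdot)$, with error $-Y_0$ and derivative $V_0$ at time zero. Construct $\widetilde\A$, $\widetilde\xi_u$, $\widetilde\gamma_x$ from $\widetilde X$. They depend only on $(X_t)_{t\le0}$, so they are independent of $\A$. All the lemmas apply to the reflected pair as well.

\begin{lemma}\label{l:strict}
Almost surely, the inequalities in \eqref{eq:weak} are strict for all $x\in D\setminus\{Y_0\}$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $x>Y_0$. Suppose that $\gamma_x=V_0$ for some $x=Y_0+a$ with $a>0$. Take trajectories $g_n$ from $(x,u_n)$, where $u_n<V_0$ and $u_n\to V_0$. None of them escapes upward.

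While $\delta_n>0$, the function $\varrho_n$ is non-decreasing, and it is non-positive by Lemma~\ref{l:escape}(i). Monotonicity implies that $h'$ has an essential right limit at zero, which must be $V_0$. Therefore
\[
   -\varepsilon_n\le\varrho_n\le0,\qquad \varepsilon_n:=\varphi'(V_0)-\varphi'(u_n)\to0 .
\]
While $\delta_n\ge a/2$, the trajectory $g_n$ cannot terminate, because it would escape upward. During this time $g_n'\le h'$, and by \eqref{eq:euler} the functions $g_n'$ are bounded below on bounded intervals, uniformly in $n$. Dominated convergence gives $\delta_n\to a$ locally uniformly on $[0,\infty)$. Also $\delta_n(t)<a$ for $t>0$.

Integrating \eqref{eq:comp} and letting $n\to\infty$, we see that $Q$ is affine on $(Y_t+a/2,Y_t+a)$ for a.e.\ $t>0$. For large $n$ its slope there equals $(\varphi'(g_n'))'$, and $\varphi'(g_n')\to\varphi'(h')$. Hence $h+c$ solves the Euler equation on $(0,\infty)$ for every $c\in(a/2,a)$, with error staying locally in compact subsets of $D$.

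Fix rational numbers $c_1<c_2$. Let $B_t$ be the event that $h+c$ is such a solution on $(t,\infty)$ for all $c\in[c_1,c_2]$. It remains to show that $\prob(B_0)=0$. The events $B_t$ increase with $t$ and have equal probabilities. So $B_0$ coincides a.s.\ with the invariant event $B:=\bigcap_tB_t$.

On $B$, every function $h+c$ is minimal by convexity, and it inherits (b) and (c). Applying \eqref{eq:weak} to it and to its reflection, we get
\[
   \gamma_x=V_0=\widetilde\gamma_{-x}\qquad\text{for all }x\in[Y_0+c_1,Y_0+c_2].
\]
This interval contains a rational point. Up to a null event, two independent variables can coincide only at their common atoms. Hence on $B$ the variable $V_0$ belongs a.s.\ to a fixed countable set, and so does $V_t$ for a.e.\ $t$.

An absolutely continuous function has zero derivative a.e.\ on each of its level sets. Thus $\varphi'(h')$ is constant on $B$, and by (b) we get $Y_t-Y_0=t\,\E X_1-X_t$ there. The left side is tight. The absolute value of the right side tends to infinity in probability, because $X$ is not deterministic. Therefore $\prob(B)=0$.
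\end{proof}

\subsection{Proof of Theorem \ref{th:law}}

Take any optimal stationary approximation and write $(Y,V):=(Y_0,V_0)$.

If $Y<x$, then $\gamma_x<V<\widetilde\gamma_{-x}$ by Lemma~\ref{l:strict}. If $Y\ge x$, then $\gamma_x\ge V\ge\widetilde\gamma_{-x}$ by \eqref{eq:weak}. Thus, almost surely,
\begin{equation}\label{eq:ev1}
   \{Y<x\}=\{\gamma_x<\widetilde\gamma_{-x}\}.
\end{equation}

If $V<u$, then $\xi_u\le Y\le-\widetilde\xi_u$ by Lemma~\ref{l:escape}(ii). At least one of these inequalities is strict by Lemma~\ref{l:escape}(iii). If $V\ge u$, then Lemma~\ref{l:strict} shows that no point $(x,u)$ with $x<Y$ belongs to $\A$. The same is true after reflection, so $\xi_u\ge Y\ge-\widetilde\xi_u$. Thus
\begin{equation}\label{eq:ev2}
   \{V<u\}=\{\xi_u<-\widetilde\xi_u\}.
\end{equation}
This proves \eqref{eq:marginals}.

On the event $\{\widetilde\gamma_{-x}<u\}$, the inequality $Y<x$ implies $V<u$. On its complement, $V<u$ implies $Y<x$. If $\widetilde\pi$ is continuous at $(-x,u)$, this complement coincides a.s.\ with $\{(-x,u)\notin\widetilde\A\}$ and with $\{-\widetilde\xi_u<x\}$. Together with \eqref{eq:ev1} and \eqref{eq:ev2}, this gives \eqref{eq:joint}.

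Since $Y$ lies in the closure of $D$, formulas \eqref{eq:marginals} and \eqref{eq:joint} determine the law of $(Y,V)$. So all the subsequential limits in Lemma~\ref{l:compact} coincide, and the convergence statements follow.

Finally, let $\pi$ and $R(x,u):=\widetilde\pi(-x,u)$ be continuously differentiable. By independence, \eqref{eq:joint} reads
\[
  \prob(Y<x,V<u)=\int_{-\infty}^u(\pi\,\partial_2R)(x,v)\,dv-\int_{\inf D}^x(\pi\,\partial_1R)(z,u)\,dz .
\]
The mixed derivative of the right side, in the sense of distributions, is
\[
 \partial_1(\pi\,\partial_2R)-\partial_2(\pi\,\partial_1R)
 =\partial_1\pi\,\partial_2R-\partial_2\pi\,\partial_1R ,
\]
as one sees by smoothing $R$. This is \eqref{eq:density}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Least energy and small deviations}\label{sec:gauss}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{An inequality for averaged maps}

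The nearest point projection sends Gaussian measure into a convex set at the least possible cost. However, its Jacobian vanishes outside the set, so it yields no lower bound for the measure of the set. Averaging the projections onto all dilations of the set removes this degeneracy. The next lemma estimates the Jacobian of such an average.

\begin{lemma}\label{l:gauss}
Let $Z$ be a standard Gaussian vector in $\R^N$. Let $h_\theta$, $0<\theta<1$, be a measurable family of $1$-Lipschitz gradients of convex functions on $\R^N$, such that
\[
  M:=\int_0^1\big(\E|h_\theta(Z)|^2\big)^{1/2}d\theta<\infty .
\]
Put $h:=\int_0^1h_\theta\,d\theta$. Then, for every measurable $F:\R^N\to[0,\infty]$,
\[
  -\ln\E e^{-F(Z)}\le\E F(Z-h(Z))+\frac{M^2}2
  +\int_0^1\frac{\theta}{1-\theta}\,\E\langle h_\theta(Z),Z\rangle\,d\theta .
\]
\end{lemma}

\begin{proof}
The derivatives $A_\theta$ of $h_\theta$ exist a.e., are symmetric, and satisfy $0\le A_\theta\le I$. The derivative of $h$ is $A=\int_0^1A_\theta\,d\theta$. Gaussian integration by parts gives
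$\E\langle h_\theta(Z),Z\rangle=\E\tr A_\theta(Z)$.

The map $z\mapsto z-h(z)$ is the Lipschitz gradient of a convex function, so the preimage of every point is convex. By the area formula, almost every preimage is countable, and hence contains at most one point. The same formula then gives
\[
  \E e^{-F(Z)}\ge\E\Big[e^{-F(Z-h)+\langle h,Z\rangle-|h|^2/2}\det(I-A)\Big],
\]
where $h$ and $A$ are evaluated at $Z$. By Jensen's inequality,
\[
  -\ln\E e^{-F(Z)}\le\E F(Z-h)+\tfrac12\E|h|^2+\E\tr f(A),
\]
where
\[
   f(a):=-\ln(1-a)-a=\int_0^1\frac{(a-\vartheta)^+}{(1-\vartheta)^2}\,d\vartheta .
\]
Minkowski's inequality gives $\E|h|^2\le M^2$.

For each $\vartheta$ we have $A-\vartheta I\le\int_\vartheta^1A_\theta\,d\theta$, and the matrix on the right is non-negative. By monotonicity of eigenvalues,
$\tr(A-\vartheta I)^+\le\int_\vartheta^1\tr A_\theta\,d\theta$. Integrating against $(1-\vartheta)^{-2}d\vartheta$, we obtain
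\[
   \tr f(A)\le\int_0^1\frac\theta{1-\theta}\,\tr A_\theta\,d\theta .
\]
Taking expectations completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:gauss}}

Write the norm as $\sup_i|\ell_i(\cdot)|$ with continuous linear functionals $\ell_i$, and replace it by $\max_{i\le n}|\ell_i(\cdot)|$. The corresponding functions $\Phi_n$ increase to $\Phi$. The functions $e_n$ increase to $e$, by weak compactness of balls in $H$ and monotone convergence. So it suffices to treat the case
\[
   \Phi(s)=-\ln\prob(Z\in sK),\qquad e(s)=\tfrac12\E\dist^2(Z,sK),
\]
where $Z$ is standard Gaussian in $\R^N$ and $K$ is a closed symmetric convex neighborhood of zero.

Talagrand's inequality \cite{T96} states that half the squared quadratic transportation distance from the standard Gaussian law to a law $\mu$ does not exceed the relative entropy of $\mu$. Taking for $\mu$ the law of $Z$ conditioned on $\varepsilon K$, we get $e(\varepsilon)\le\Phi(\varepsilon)$.

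For the other bound, put $s_\theta:=\varepsilon(1-\theta)^{-1/2}$, and let $h_\theta$ be the gradient of the convex function $\frac12\dist^2(\cdot,s_\theta K)$. Then $z-h_\theta(z)\in s_\theta K$. Since $\int_0^1s_\theta\,d\theta=2\varepsilon$, we have $z-h(z)\in2\varepsilon K$. Moreover, $M^2/2\le e(\varepsilon)$, and by convexity
\[
   \E\langle h_\theta(Z),Z\rangle\le\tfrac12\E\dist^2(2Z,s_\theta K)=4\,e(s_\theta/2).
\]
Apply Lemma~\ref{l:gauss} with $F=0$ on $2\varepsilon K$ and $F=\infty$ elsewhere. Since $d\theta/(1-\theta)=2\,ds_\theta/s_\theta$ and $e$ is non-increasing,
\[
  \Phi(2\varepsilon)\le e(\varepsilon)+8\int_{\varepsilon/2}^\infty e(s)\frac{ds}s
  \le\Big(8+\frac1{\ln2}\Big)\int_{\varepsilon/2}^\infty e(s)\frac{ds}s .
\]
This proves \eqref{eq:gauss}.

Put $q(\varepsilon):=\varepsilon^{-\alpha}|\ln\varepsilon|^\beta$. Note that $\int_1^\infty\Phi(s)\,ds/s<\infty$, because $\|X\|$ has Gaussian tails. If $e\asymp q$, then \eqref{eq:gauss} directly gives $\Phi\asymp q$. Conversely, let $\Phi\asymp q$. For each $L>1$ and all small $\varepsilon$, \eqref{eq:gauss} gives
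\[
   \Phi(\varepsilon)\le10\ln(4L)\,e(\varepsilon/4)+cL^{-\alpha}q(\varepsilon),
\]
where $c$ does not depend on $L$. For large $L$ the last term is at most $\Phi(\varepsilon)/2$. Hence $e\asymp q$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds in arbitrary dimension}\label{sec:dim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove \eqref{eq:bracket}. The last claim of Theorem~\ref{th:dim} then follows, since $Q\ge0$ implies $\Lambda(1/2)\le9\Lambda(1/18)$.

\subsection{The upper bound}

Let $\psi$ be the normalized ground state corresponding to $\Lambda(1/4)$, that is, the ground state of $-\frac12\Delta+2Q$ in $D$ with the Dirichlet condition. The penalty is locally Lipschitz in $D$, so $\psi$ is positive and $C^2$ there. Put $b:=\nabla\ln\psi$. The Doob transform by $\psi$ is a conservative diffusion in $D$, with locally Lipschitz drift $b$ and invariant law $\psi^2dx$.

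We run this diffusion from both ends of $[0,T]$:
\[
  dY_t^+=b(Y_t^+)\,dt-dW_t,\qquad dY_t^-=b(Y_t^-)\,dt-d\widehat W_t,
\]
where $\widehat W_t:=W_{T-t}-W_T$. The initial values have law $\psi^2dx$ and are independent of each other and of $W$. For every $t$, the variables $Y_t^+$ and $Y_{T-t}^-$ are independent with law $\psi^2dx$.

The function $h(t):=W_t+\frac12(Y_t^++Y_{T-t}^-)$ is absolutely continuous, and
$h'(t)=\frac12\big(b(Y_t^+)-b(Y_{T-t}^-)\big)$. By independence and convexity,
\[
  \tfrac12\E|h'(t)|^2\le\tfrac14\int|\nabla\psi|^2dx,\qquad
  \E Q(h(t)-W_t)\le\int Q\psi^2dx .
\]
Hence $\E J_T\le T\Lambda(1/4)$.

\subsection{The lower bound}

{\it Step 1: reduction to Lipschitz penalties.}
The Lipschitz penalties $Q_m(x):=\inf_y\{Q(y)+m|x-y|\}$ increase to $Q$, and their costs do not exceed $C$. Their ground states $\psi_m$ are bounded in $H^1$, and $\int|x|\psi_m^2dx$ is bounded. So a subsequence converges in $L_2$, and by lower semicontinuity the ground state energies converge to that of $Q$. We may therefore assume that $Q$ is Lipschitz.
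\medskip

{\it Step 2: rescaled problems.}
For $a,b>0$, let $c(a,b)$ be the limit \eqref{eq:C} for the energy $a|u|^2/2$ and the penalty $bQ$. The function $c$ is finite, concave and homogeneous of degree one, and $c(1,1)=C$.

The functional
\[
   F(w):=\min_{y\in\R^d}\int_0^TQ(y-w(t))\,dt
\]
is convex and Lipschitz in the uniform norm. Let $H_n$ be the space of functions that vanish at zero and are linear on each of $n$ equal parts of $[0,T]$, with the norm $|h|^2=\int_0^T|h'|^2dt$. Linear interpolation $\Pi_n$ does not increase this norm, and $Z:=\Pi_nW$ is a standard Gaussian vector in $H_n$. For $s>0$ define
\[
  j_s(\sigma,b):=\frac{s^2}T\,\E\min_{h\in H_n}
  \Big\{\frac{|h|^2}2+\frac b{s^2}\,F\Big(\frac{\sigma Z-h}s\Big)\Big\}.
\]

Below, ``in the limit'' means that first $n\to\infty$ (through upper and lower limits) and then $T\to\infty$. As $n\to\infty$, we may replace $Z$ by $W$ and $H_n$ by the whole Cameron--Martin space. This follows from the Lipschitz property of $F$ and from interpolation of the minimizer. After this replacement, the Brownian time change $t\mapsto\sigma^2t/s^2$ shows that in the limit
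\begin{equation}\label{eq:jlim}
    j_s(\sigma,b)\to c(\sigma^4,b).
\end{equation}

We also have
\begin{equation}\label{eq:jbound}
    j_s(\sigma,1)\le c_0\qquad\text{for all }n,\,T,\,s\text{ and }\sigma\le2 .
\end{equation}
To see this, take $h=\Pi_ng$, where $g'=s^{-2}(\sigma W-g)$ and $g(0)=0$. The Ornstein--Uhlenbeck process $U=(\sigma W-g)/s$ satisfies $\E|U_t|^2\le2d$, and $g'=U/s$.
\medskip

{\it Step 3: the parts of the cost.}
The minimum in the definition of $j_s$ is a convex function of $\sigma Z$. Hence $\sigma\mapsto c(\sigma^4,1)$ is convex. Since $c(\cdot,1)$ is concave, its one-sided derivatives must coincide. By homogeneity,
\[
   C=C_{\rm kin}+C_{\rm pen},\qquad
   C_{\rm kin}:=\partial_ac(1,1)\ge0,\quad C_{\rm pen}:=\partial_bc(1,1).
\]

Let $h^{s}(Z)$ be the minimizer for $\sigma=b=1$. The map $h^s$ is the gradient of the Moreau envelope of $s^{-2}F(\cdot/s)$, so it is a $1$-Lipschitz gradient of a convex function. Put
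\[
  k_s:=\frac{s^2}{2T}\E|h^s|^2,\qquad
  p_s:=\frac1T\E F\Big(\frac{Z-h^s}s\Big),\qquad
  m_s:=\frac{s^2}T\E\langle h^s,Z\rangle .
\]
Then $k_s+p_s=j_s(1,1)$, and for all $b,\sigma>0$,
\[
   j_s(1,b)\le j_s(1,1)+(b-1)p_s,\qquad j_s(\sigma,1)\ge j_s(1,1)+(\sigma-1)m_s .
\]
By \eqref{eq:jbound}, the numbers $k_s,p_s,m_s$ lie in $[0,c_0]$. Use \eqref{eq:jlim} and let $b$ and $\sigma$ tend to $1$ from both sides. We find that in the limit, for every $s$,
\begin{equation}\label{eq:parts}
   k_s\to C_{\rm kin},\qquad p_s\to C_{\rm pen},\qquad m_s\to4C_{\rm kin}.
\end{equation}

{\it Step 4: averaging over scales.}
Put
\[
   s_\theta:=\frac{(\ln(1/\theta))^{-1/3}}{\Gamma(2/3)},\qquad\text{so that}\quad\int_0^1s_\theta\,d\theta=1 .
\]
Apply Lemma~\ref{l:gauss} to the maps $h_\theta:=h^{s_\theta}$ and the function $9F$. The vector $Z-h$ is the average of the vectors $(Z-h_\theta)/s_\theta$ with weights $s_\theta\,d\theta$. By convexity of $F$,
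\[
  -\frac1T\ln\E e^{-9F(Z)}\le9\int_0^1s_\theta\,p_{s_\theta}\,d\theta
  +\Big(\int_0^1\frac{\sqrt{k_{s_\theta}}}{s_\theta}\,d\theta\Big)^2
  +\int_0^1\frac\theta{1-\theta}\,\frac{m_{s_\theta}}{s_\theta^2}\,d\theta .
\]
By \eqref{eq:parts} and dominated convergence, the right side tends in the limit to $9C_{\rm pen}+\kappa C_{\rm kin}$, where
\[
  \kappa=\Gamma(\tfrac23)^2\Big[\Gamma(\tfrac43)^2+4\,\Gamma(\tfrac53)\sum_{k\ge2}k^{-5/3}\Big].
\]
We have $\Gamma(\frac23)<1.355$, $\Gamma(\frac43)<0.893$ and $\Gamma(\frac53)<0.903$. The sum is less than $2^{-5/3}+\int_{5/2}^\infty t^{-5/3}dt<1.13$. These bounds give $\kappa<8.96$. Therefore
\begin{equation}\label{eq:FK1}
   \limsup_{T\to\infty}\Big(-\frac1T\ln\E e^{-9F(W)}\Big)\le9\,C .
\end{equation}

{\it Step 5: the ground state.}
The integral in the definition of $F$ is Lipschitz in $y$, with a constant proportional to $T$. Integrating over the ball of radius $1/T$ around its minimum point gives
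\[
  \E e^{-9F(W)}\le cT^d\int_{\R^d}\E\exp\Big(-9\int_0^TQ(y-W_t)\,dt\Big)dy .
\]
Let $\mathcal H:=-\frac12\Delta+9Q$ and $f(y):=\E\exp(-9\int_0^1Q(y-W_t)\,dt)$. The function $f$ decays exponentially, so it belongs to $L_2$. By the Feynman--Kac formula, for $T\ge2$ the last integral over $\R^d$ equals
\[
   \langle f,e^{-(T-2)\mathcal H}f\rangle\le\|f\|_2^2\,e^{-9\Lambda(1/18)(T-2)} .
\]
Together with \eqref{eq:FK1}, this yields $\Lambda(1/18)\le C$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Various proofs}\label{sec:var}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Corollary \ref{cor:strip}}

Let the jumps be bounded by $r_0<r$, and put $\varepsilon:=(r-r_0)/3$. On $[0,1]$, consider the step function that starts at zero and is reset to the current value of $X$ whenever it differs from $X$ by more than $\varepsilon$. Its jumps do not exceed $r_0+\varepsilon$, and their number is integrable.

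Replace each jump by a steep segment centered at it, and join the function to $X_1$ near $t=1$. This gives an absolutely continuous $h$ with $h(0)=0$, $h(1)=X_1$, $|h-X|\le r/2$ and $\E\int_0^1|h'|\,dt<\infty$. By the de la Vall\'ee Poussin criterion, $\E\int_0^1\varphi(h')\,dt<\infty$ for some $\varphi$ satisfying \eqref{eq:phi}. Gluing such functions on consecutive unit intervals shows that $C<\infty$.

Inside the strip, \eqref{eq:euler} means that $g(t)=x+ut$. This identifies $\pi$.

Now suppose that $X$ has no negative jumps and $ut-X_t$ is not monotone. The two-sided exit formula \cite[Theorem 8.1]{Kyp} states that
\[
   \pi(x,u)=w_u(x+r/2)/w_u(r).
\]
The measure $dw_u$ on $[0,\infty)$ has no atoms except possibly at zero. So \eqref{eq:marginals} gives
\[
   \prob(V<u)=\frac1{w_u(r)^2}\int_{[0,r]}w_u(r-z)\,dw_u(z).
\]
On the other hand, comparison of Laplace transforms shows that, for $v$ close to $u$ and all $y>0$,
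\[
   w_u(y)-w_v(y)=(v-u)\int_{[0,y]}w_v(y-z)\,dw_u(z).
\]
It follows that $w_v\to w_u$ uniformly on $[0,r]$ as $v\to u$, and that the integral in the formula for $\prob(V<u)$ equals $-\partial_uw_u(r)$. This proves \eqref{eq:scale}. \qed

\subsection{The computation for quadratic penalty}\label{sec:quad}

Let $X=W$, $\varphi(u)=u^2/2$ and $Q(x)=k^2x^2/2$. The process $z:=g'+k(g-W)$ satisfies $dz=kz\,dt-k\,dW$. So, up to a null event, the trajectory escapes upward exactly when
$u+kx>k\int_0^\infty e^{-kt}dW_t$. The variable on the right is centered Gaussian with variance $k/2$. Hence \eqref{eq:density} equals
\[
   \frac2\pi\exp\Big(-2kx^2-\frac{2u^2}k\Big),
\]
where $\pi$ now denotes the usual constant. Thus $\E\varphi(V)=\E Q(Y)=k/8$, and $C=k/4$, in agreement with \cite{KL}. Since $\Lambda(a)=k\sqrt{a/2}$, we have $C=\Lambda(1/8)$.

\end{document}
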